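\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\G}{\Gamma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\si}{\sigma}
\newcommand{\es}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\ptl}{\partial}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\vl}{\underline{\ell}}
\newcommand{\claim}[2]{\par\medskip{\bf Claim #1}. {\it #2}\par\smallskip}
\begin{document}

\noindent{\large\bf Recovering the Poisson structure of nongraded
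Hamiltonian Lie algebras from a quadratic identity}

\medskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\small{\bf Abstract}. Su proved that the nongraded Hamiltonian Lie
algebras $\cH(\vl,\G)$ have the same isomorphism classes as the Poisson
algebras they come from. We give a short proof that classifies neither. An
identity among $\ad_u$, $\ad_{u^2}$ and $\ad_{u^3}$ shows that a Lie
isomorphism is, modulo constants, a scalar multiple of an associative algebra
isomorphism. This holds for all Poisson domains of characteristic zero whose
fraction fields have trivial center. We also rederive the explicit isomorphism
criterion, and show that Su's assumption of an algebraically closed ground
field cannot be omitted.}

\medskip
\noindent{\it Mathematics Subject Classification: 17B40, 17B63, 17B65}

\section{Introduction}

Throughout, $\F$ is a field of characteristic zero. A {\it Poisson algebra} is
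a commutative associative unital $\F$-algebra with a Lie bracket for which each
operator $\ad_u=[u,\cdot]$ is a derivation of the product. Its {\it center} is
the set of $u$ with $\ad_u=0$. A {\it Poisson domain} is a Poisson algebra that
is an integral domain; its bracket extends uniquely to a Poisson bracket on the
fraction field.

Xu [X] constructed Poisson algebras from locally finite derivations of
semigroup algebras. Their Lie algebras generalize the classical Lie algebras of
Cartan type $H$, and in general have no grading with finite dimensional
components. Su and Xu [SX] classified these Poisson algebras. For the family
$\cP(\vl,\G)$ recalled in Section 2, with underlying Lie algebras
$\cH(\vl,\G)$, Su [S] then showed that forgetting the product creates no new
coincidences. Su's proof estimates the sets of ad-locally finite and ad-locally
nilpotent elements, follows the monomials through an isomorphism in a series of
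eight claims, and compares the resulting classification with that of [SX].
Graded algebras had been treated by Osborn and Zhao [OZ] through their
derivations; see [BRT] for recent work on automorphisms in the graded case.

The principle that a Lie algebra remembers the functions from which it is
built goes back to Shanks and Pursell [SP]. It was developed for symplectic and
Poisson manifolds by Atkin and Grabowski [AG,\,G], and isomorphisms of modular
Lie algebras of Cartan type were studied by Skryabin [Sk]. The closest
algebraic statement we know is due to Grabowski and Poncin [GP,\,\S3]. For
certain $\mathbb N$-graded Poisson algebras whose degree zero part is detected
by ad-local nilpotence, they show that a Lie isomorphism restricts on that part
to a scalar multiple of an associative algebra isomorphism. The conclusion of
our Theorem 3.3 has the same shape. Like them, we transport operators through
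the isomorphism and polarize the Leibniz rule for squares.

Our starting point, which requires no grading and no distinguished elements, is
the identity
\begin{equation}\label{key}
3(\ad_{u^2})^2=4\ad_{u^3}\ad_u .
\end{equation}
It holds in every Poisson algebra: since $\ad_{u^n}=nu^{n-1}\ad_u$ and
$\ad_u(u)=0$, both sides equal $12u^2(\ad_u)^2$. A Lie isomorphism $\theta$
carries (\ref{key}) to an identity between second order differential operators.
Comparing symbols shows that $\ad_{\theta(u^2)}=2\vf(u)\ad_{\theta(u)}$ for
some fraction $\vf(u)$, and the map $\vf$ turns out to be an associative
algebra isomorphism. This gives a direct proof of the following result, which
is [S, Theorem 3.7] with the standing hypothesis of [S,\,\S3] on $\F$.

\begin{main}
Let $\F$ be algebraically closed. Then $\cH(\vl,\G)\cong\cH(\vl',\G')$ as Lie
algebras if and only if $\cP(\vl,\G)\cong\cP(\vl',\G')$ as Poisson algebras.
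\end{main}

Section 2 defines the algebras and checks the two properties of them that we
need. Section 3 proves the Main Theorem. Section 4 is a supplement, not used in
that proof. It derives the explicit criterion [S, Theorem 3.6] and gives a
counterexample over $\mathbb Q$. No result of the papers cited above is
assumed.

\section{Normalized Forms}

We use the notation of [S]. Let $0\ne\vl=(\ell_1,\dots,\ell_7)\in\mathbb N^7$
and $n=\ell_1+\dots+\ell_7$. Divide $I=\{1,\dots,n\}$ into consecutive blocks
$I_1,\dots,I_7$ of sizes $\ell_1,\dots,\ell_7$, and put
$I_{i,j}=I_i\cup\dots\cup I_j$. Let $p\mapsto\bar p$ be the involution of
$J=\{1,\dots,2n\}$ with $\bar p=p+n$ for $p\in I$. Put $J_i=I_i\cup\bar I_i$
and $J_{i,j}=I_{i,j}\cup\bar I_{i,j}$. The two sets
\[
J_x=J_{1,4}\cup I_{5,6},\qquad J_t=J\setminus(J_1\cup\bar I_{2,3}\cup I_5)
\]
cover $J$. Let $\{\es_p\mid p\in J\}$ be the standard basis of $\F^{2n}$, and
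set
\[
\si_p=\si_{\bar p}=\begin{cases}
\es_p+\es_{\bar p}&\text{if }p\in I_1\cup I_{3,4},\\
\es_p&\text{if }p\in I_2,\\
0&\text{if }p\in I_{5,7}.\end{cases}
\]
Let $\G$ be an additive subgroup of $U={\rm span}\{\es_p\mid p\in J_x\}$ that
contains every $\si_p$, every $\es_p$ with $p\in I_{5,6}$, and a nonzero
multiple of every $\es_p$ with $p\in J_{1,4}$. Write
$\F[t]=\F[t_p\mid p\in J_t]$, and let
\[
\cA=\bigoplus_{\al\in\G}x^\al\,\F[t],\qquad x^\al x^\be=x^{\al+\be},
\]
be the group algebra of $\G$ over $\F[t]$. The torsion-free group $\G$ can be
totally ordered. Comparing highest and lowest terms shows that $\cA$ is a
domain, whose units are the nonzero scalar multiples of the $x^\al$.

Define commuting derivations $\ptl_p$ $(p\in J)$ of $\cA$ by
$\ptl_p(x^\al)=\al_px^\al$ and $\ptl_p(t_q)=\delta_{p,q}$. The Poisson algebra
$\cP(\vl,\G)$ is $\cA$ with the bracket
\begin{equation}\label{br}
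[u,v]=\sum_{p\in I}x^{\si_p}
\bigl(\ptl_p(u)\ptl_{\bar p}(v)-\ptl_{\bar p}(u)\ptl_p(v)\bigr),
\end{equation}
and the {\it Hamiltonian Lie algebra} $\cH(\vl,\G)$ is its underlying Lie
algebra.

We record two facts about the $\ptl_p$. First, their joint generalized
eigenspaces are the spaces $x^\al\F[t]$, on which $\ptl_p-\al_p$ acts as
$\ptl/\ptl t_p$ (as zero if $p\notin J_t$). Second, for each $p\in J$ there is
$z_p\in\cA$ such that
\begin{equation}\label{z}
\ptl_q(z_p)\ne0\iff q=p .
\end{equation}
Indeed, take $z_p=x^{a\es_p}$ with $0\ne a\es_p\in\G$ if $p\in J_x$, and
$z_p=t_p$ otherwise.

\begin{lemma}\label{center}
The fraction field of $\cP(\vl,\G)$ has center $\F$.
\end{lemma}

\begin{proof}
Let $f$ be central. Then
$0=[z_p,f]=\pm x^{\si_p}\ptl_p(z_p)\ptl_{\bar p}(f)$ for all $p\in J$, so every
$\ptl_p$ kills $f$. Hence the nonzero ideal $\{a\in\cA\mid af\in\cA\}$ is
stable under the $\ptl_p$. It therefore contains a nonzero element of some
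$x^\al\F[t]$. Applying the operators $\ptl_p-\al_p$, we see that it contains
the unit $x^\al$. Thus $f\in\cA$, and the joint kernel of the $\ptl_p$ on $\cA$
is $\F$.
\end{proof}

The $\si_p$ with $p\in I_{1,4}$ are linearly independent. If $\F$ is
algebraically closed, then $\F^\times$ is divisible, so there is a character
$\chi:\G\to\F^\times$ taking any prescribed nonzero values on them. Such
characters are also used in [SX,\,S].

\begin{lemma}\label{scale}
Let $\F$ be algebraically closed and $c\in\F^\times$. There is an associative
algebra automorphism $\rho$ of $\cA$ with $\rho([u,v])=c\,[\rho(u),\rho(v)]$
for all $u,v\in\cA$.
\end{lemma}

\begin{proof}
Choose $\chi$ with $\chi(\si_p)=c$ for $p\in I_{1,4}$. Let
$\rho(x^\al)=\chi(\al)x^\al$, let $\rho(t_q)=c^{-1}t_q$ for $q\in\bar I_{5,7}$,
and let $\rho$ fix the other $t_q$. Then $\rho\ptl_q=c\,\ptl_q\rho$ for
$q\in\bar I_{5,7}$, and $\rho$ commutes with the other $\ptl_q$. So each
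summand of (\ref{br}) acquires exactly one factor $c$. It comes from
$x^{\si_p}$ if $p\in I_{1,4}$, and from $\ptl_{\bar p}$ if $p\in I_{5,7}$.
\end{proof}

\section{Isomorphism Classes}

In the next two lemmas, $\cB$ is a Poisson domain with fraction field $K$.
Derivations of the associative algebra $\cB$ are extended to $K$, and the
derivations of $K$ are regarded as a vector space over $K$.

\begin{lemma}\label{symbol}
If $X\ne0$, $Y$ and $Z$ are derivations of the associative algebra $\cB$ with
$3Y^2=4ZX$, then $Y\in KX$.
\end{lemma}

\begin{proof}
For $a,b\in\cB$ we have $ZX(ab)-aZX(b)-bZX(a)=Z(a)X(b)+Z(b)X(a)$, and likewise
for $Y^2$. Hence
\[
3Y(a)Y(b)=2\bigl(Z(a)X(b)+Z(b)X(a)\bigr).
\]
Using this for the pairs $(a,a)$, $(a,b)$ and $(b,b)$, we get
\begin{align*}
3\bigl(Y(a)X(b)-Y(b)X(a)\bigr)^2
={}&4Z(a)X(a)X(b)^2+4Z(b)X(b)X(a)^2\\
&-4\bigl(Z(a)X(b)+Z(b)X(a)\bigr)X(a)X(b)=0.
\end{align*}
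Fix $b$ with $X(b)\ne0$. Then $Y=Y(b)X(b)^{-1}X$.
\end{proof}

The second lemma is the bracket form of the familiar fact that $dg=f\,dh$
implies $df\wedge dh=0$.

\begin{lemma}\label{closed}
If $f,g,h\in K$ satisfy $\ad_g=f\ad_h$ and $\ad_h\ne0$, then
$\ad_f\in K\ad_h$.
\end{lemma}

\begin{proof}
For $a,b\in K$, the Jacobi identity, first for $g$ and then for $h$, gives
\[
0=[f[h,a],b]+[a,f[h,b]]-f[h,[a,b]]=[f,b][h,a]-[f,a][h,b].
\]
Now fix $b$ with $[h,b]\ne0$.
\end{proof}

\begin{theorem}\label{rigid}
Let $\cA$ and $\cB\ne\F$ be any Poisson domains such that the fraction field
$K$ of $\cB$ has center $\F$. Let $\theta:\cA\to\cB$ be a Lie algebra
isomorphism. Then there are $c\in\F^\times$ and an associative algebra
isomorphism $\vf:\cA\to\cB$ such that, for all $u,v\in\cA$,
\begin{equation}\label{concl}
\vf(u)-c\,\theta(u)\in\F,\qquad[\vf(u),\vf(v)]=c\,\vf([u,v]).
\end{equation}
\end{theorem}

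\begin{proof}[Proof of the Main Theorem]
A Poisson isomorphism is a Lie isomorphism. Conversely, by Lemma \ref{center},
Theorem \ref{rigid} applies to any Lie isomorphism
$\cH(\vl,\G)\to\cH(\vl',\G')$ and yields $c$ and $\vf$. With $\rho$ as in Lemma
\ref{scale},
\[
[\vf\rho(u),\vf\rho(v)]=c\,\vf([\rho(u),\rho(v)])=\vf\rho([u,v]).
\]
So $\vf\rho$ is a Poisson isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
The center of $\cB$ is $\F$. So the center of $\cA$ is one-dimensional, hence
equal to $\F$, and $\theta(\F)=\F$. For $u\in\cA$ let $D_u=\ad_{\theta(u)}$, a
derivation of $K$. The map $u\mapsto D_u$ is $\F$-linear with kernel $\F$.

Call $u,v\in\cA$ {\it independent} if $D_u,D_v$ are linearly independent over
$K$. Evaluating at $\theta(u)$ and $\theta(v)$ shows that this holds whenever
$[u,v]\ne0$. Thus every $u\notin\F$ is independent of some $w$. If
$u,v\notin\F$ are not independent, then $KD_u=KD_v$, so the same $w$ serves for
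both.

Conjugating (\ref{key}) by $\theta$ gives $3(D_{u^2})^2=4D_{u^3}D_u$ on $\cB$.
By Lemma \ref{symbol}, for each $u\notin\F$ there is a unique $\vf(u)\in K$
with
\begin{equation}\label{def}
D_{u^2}=2\vf(u)D_u .
\end{equation}
Put $\vf(a)=a$ for $a\in\F$, so that (\ref{def}) holds for all $u\in\cA$. We
show in four steps that $\vf:\cA\to K$ is the required map.

\claim{1}{The map $\vf$ is $\F$-linear.}
Expanding $(au+b)^2$ in (\ref{def}) gives $\vf(au+b)=a\vf(u)+b$ for $a,b\in\F$.
It remains to prove additivity for $u,v\notin\F$. From
$(u+v)^2+(u-v)^2=2u^2+2v^2$ we get
\[
\vf(u+v)(D_u+D_v)+\vf(u-v)(D_u-D_v)=2\vf(u)D_u+2\vf(v)D_v .
\]
If $u,v$ are independent, adding the coefficients of $D_u$ and $D_v$ gives
$\vf(u+v)=\vf(u)+\vf(v)$. Otherwise take $w$ independent of each of them. The
pair $(u,v+w)$ is then independent, and so is $(u+v,w)$ unless $u+v\in\F$. In
either case
\[
\vf(u+v)+\vf(w)=\vf(u+v+w)=\vf(u)+\vf(v+w)=\vf(u)+\vf(v)+\vf(w).
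\]

\claim{2}{The map $\vf$ is multiplicative.}
Polarizing (\ref{def}) gives $D_{uv}=\vf(u)D_v+\vf(v)D_u$. Given $u\notin\F$,
choose $v$ independent of $u$, and apply this rule to $u^2\cdot v=u\cdot uv$.
Modulo $KD_u$ we obtain $\vf(u^2)D_v\equiv\vf(u)^2D_v$. Hence
$\vf(u^2)=\vf(u)^2$. This also holds for $u\in\F$, and polarizing it proves the
claim.

\claim{3}{There is $c\in\F$ such that $\vf(u)-c\,\theta(u)\in\F$ for all $u$.}
By (\ref{def}) and Lemma \ref{closed}, for $u\notin\F$ we have
$\ad_{\vf(u)}=c_uD_u$ with $c_u\in K$. If $u,v$ are independent, Claim 1 gives
$c_{u+v}(D_u+D_v)=c_uD_u+c_vD_v$, so $c_u=c_v$. If $u,v\notin\F$ are not
independent, then $c_u=c_w=c_v$ for any $w$ independent of each. So there is a
single $c\in K$ with
\[
\ad_{\vf(u)}=c\,\ad_{\theta(u)}\qquad\text{for all }u\in\cA.
\]
Applying Lemma \ref{closed} to this equation gives $\ad_c\in KD_u$ for every
$u\notin\F$. Since independent pairs exist, $\ad_c=0$, that is, $c\in\F$. Then
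$\vf(u)-c\,\theta(u)$ is central in $K$, so it lies in $\F$.

\claim{4}{We have $c\ne0$, the map $\vf$ is a bijection onto $\cB$, and
{\rm(\ref{concl})} holds.}
If $c=0$, then $\vf(\cA)=\F$, so $\vf(u)=0$ for some $u\ne0$. By (\ref{def}),
$u^2\in\F$. Hence $u^2=\vf(u^2)=\vf(u)^2=0$, which is impossible in a domain.
So $c\ne0$. By Claim 3, $\vf$ maps $\cA$ into $\cB$. It is the identity on $\F$
and induces the bijection $c\,\theta:\cA/\F\to\cB/\F$, so it is bijective.
Finally, by Claim 3,
\[
e(u,v):=[\vf(u),\vf(v)]-c\,\vf([u,v])=c\,(c\,\theta-\vf)([u,v])\in\F,
\]
while Claim 2 gives $e(u,v^2)=2\vf(v)e(u,v)$. If $v\notin\F$, then
$\vf(v)\notin\F$, which forces $e(u,v)=0$. For $v\in\F$ this is trivial.
\end{proof}

\section{Preserving Isomorphisms}

The Main Theorem is now proved. Since it makes the product available, the
explicit classification can be read off from the group of units. This idea, and
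the use of a character in the converse direction, come from [SX]. We give a
version without matrices.

Let $\cA=\cP(\vl,\G)$ again, and mark the data of $\cA'=\cP(\vl',\G')$ with
primes. Note that $\G$ spans $U$. Put
$W={\rm span}\{\es_p\mid p\in J_x\cap J_t\}$, where
$J_x\cap J_t=I_{2,3}\cup J_4\cup I_6$. For $w\in W$ put $t_w=\sum_pw_pt_p$. For
$\al,\be\in U$ and $p\in I_{1,4}$ set
\[
\omega_p(\al,\be)=\al_p\be_{\bar p}-\al_{\bar p}\be_p,\qquad
\Omega(\al,\be)=\sum_{p\in I_{1,4}}\omega_p(\al,\be)x^{\si_p}.
\]
By (\ref{br}), for $\al,\be\in\G$ and $w,y\in W$,
\begin{equation}\label{gen}
[x^\al,x^\be]=\Omega(\al,\be)x^{\al+\be},\quad
[t_w,x^\be]=\Omega(w,\be)x^\be,\quad[t_w,t_y]=\Omega(w,y).
\end{equation}

\begin{definition}
A group isomorphism $\tau:\G\to\G'$ is {\it preserving} if it extends to a
linear isomorphism $\tau:U\to U'$ with $\tau(W)=W'$, and there are a bijection
$\nu:I_{1,4}\to I'_{1,4}$ and scalars $b_p\in\F^\times$ such that
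\begin{equation}\label{pres}
\tau(\si_p)=\si'_{\nu(p)},\qquad
\omega'_{\nu(p)}(\tau\al,\tau\be)=b_p\,\omega_p(\al,\be)
\end{equation}
for $p\in I_{1,4}$ and $\al,\be\in U$.
\end{definition}

Let us put this in coordinates. The radical of $\omega_p$ is the kernel of
$\pi_p:\al\mapsto(\al_p,\al_{\bar p})$, so
$\pi'_{\nu(p)}(\tau\al)=\pi_p(\al)A_p$ for a $2\times2$ matrix $A_p$ of
determinant $b_p$. For $p$ in $I_1,I_2,I_3,I_4$ respectively, $\pi_p(W)$ is
zero, the line through $\pi_p(\si_p)$, a different line, and the whole plane.
Hence $\nu(I_k)=I'_k$ for $k\le4$. Comparing also $\dim W$ and $\dim U$, we see
that the existence of $\tau$ forces
\begin{equation}\label{ell}
\ell_k=\ell'_k\qquad\text{for }k\le6 .
\end{equation}
The remaining conditions on the invertible map $\tau$ are these. The matrix
$A_p$ fixes $\pi_p(\si_p)$, and it stabilizes the line $\F(1,0)$ if $p\in I_3$.
For $q\in I_{5,6}$, the linear form $\al\mapsto(\tau\al)_q$ vanishes on every
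$\si_p$, and it vanishes on $W$ if $q\in I_5$. Written out, these are the
formulas (3.43)--(3.48) of [S]. So for $\vl=\vl'$ our definition agrees with
[S, Definition 3.5].

\begin{theorem}[{[S, Theorem 3.6]}]\label{class}
Let $\F$ be algebraically closed. The Lie algebras $\cH(\vl,\G)$ and
$\cH(\vl',\G')$ are isomorphic exactly when $\vl=\vl'$ and some isomorphism
$\G\to\G'$ is preserving.
\end{theorem}

\begin{proof}
By the Main Theorem, it suffices to consider Poisson isomorphisms.

``$\Rightarrow$'': A Poisson isomorphism $\vf:\cA\to\cA'$ preserves units. So
$\vf(x^\al)=\chi(\al)x^{\tau\al}$ for a character $\chi$ and a group
isomorphism $\tau:\G\to\G'$. For $\al\in U$ put
\[
\delta_\al=\sum_{p\in I}x^{\si_p}(\al_p\ptl_{\bar p}-\al_{\bar p}\ptl_p).
\]
By (\ref{z}), the $\ptl_p$ are linearly independent over $\cA$, so the linear
map $\al\mapsto\delta_\al$ is injective. For $\al\in\G$ we have
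$\delta_\al=x^{-\al}\ad_{x^\al}$, and hence
$\vf\delta_\al\vf^{-1}=\delta'_{\tau\al}$. This formula extends $\tau$ to a
linear isomorphism $U\to U'$.

Next, $\delta_\al=\ad_f$ means that $\ptl_p(f)=\al_p$ for all $p$. Such an
$f\in\cA$ must lie in $\F[t]$, so it exists exactly when $\al\in W$. Thus
$\tau(W)=W'$. Applying $\vf$ to the first formula of (\ref{gen}) gives
\[
\sum_{p\in I_{1,4}}\chi(\si_p)\,\omega_p(\al,\be)x^{\tau\si_p}
=\sum_{q\in I'_{1,4}}\omega'_q(\tau\al,\tau\be)x^{\si'_q}
\qquad\text{for }\al,\be\in\G.
\]
On each side the exponents are distinct and the forms are nonzero. So
(\ref{pres}) holds, with
\begin{equation}\label{b}
b_p=\chi(\si_p).
\end{equation}
Finally, $\ad_{z_p}$ is a nonzero multiple of $\ptl_{\bar p}$, so the
$\cA$-module generated by $\ad_\cA$ has rank $2n$. Hence $n=n'$, and
(\ref{ell}) gives $\vl=\vl'$.

``$\Leftarrow$'': Given $\tau$, choose a character $\chi$ satisfying (\ref{b}).
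Let $\cC\subset\cA$ be the subalgebra generated by the $x^\al$ and the $t_w$.
Define an associative algebra isomorphism $\vf:\cC\to\cC'$ by
$\vf(x^\al)=\chi(\al)x^{\tau\al}$ and $\vf(t_w)=t_{\tau w}$. By (\ref{pres}),
$\vf(\Omega(\al,\be))=\Omega'(\tau\al,\tau\be)$. So $\vf$ preserves the
brackets (\ref{gen}).

The algebra $\cA$ is the polynomial ring over $\cC$ in the variables
$t_{\bar q}$ $(q\in I_{5,6})$ and $t_r$ $(r\in J_7)$. To extend $\vf$, consider
the abelian Lie subalgebra
\[
T={\rm span}\{x^{-\si_p},\,t_{\bar q}\mid p\in I_{1,4},\ q\in I_{5,6}\}.
\]
Each $h\in T$ acts on $\cC$ through a linear form $\mu_h$ on $U$:
\begin{equation}\label{T}
[h,x^\be]=\mu_h(\be)x^\be,\qquad[h,t_w]=\mu_h(w).
\end{equation}
Here $\mu_h(\be)=\omega_p(\be,\si_p)$ for $h=x^{-\si_p}$, and
$\mu_h(\be)=-\be_q$ for $h=t_{\bar q}$. These forms are a basis of the
annihilator of $\{\si_p\mid p\in I_{1,4}\}$ in $U^*$. So there is a unique
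linear isomorphism $\psi:T\to T'$ with $\mu'_{\psi(h)}\circ\tau=\mu_h$. By
(\ref{pres}), $\psi(x^{-\si_p})=b_p^{-1}x^{-\si'_{\nu(p)}}$. Therefore, modulo
$\cC'$, the $\psi(t_{\bar q})$ arise from the $t_{\bar q}$ by an invertible
linear substitution.

It follows that $\vf(t_{\bar q})=\psi(t_{\bar q})$ and $\vf(t_r)=t_r$ extend
$\vf$ to an associative algebra isomorphism $\cA\to\cA'$. It preserves all
brackets of generators, by (\ref{T}) and because $T,T'$ are abelian and the
$t_r$ commute with $\cC,T$ and with $\cC',T'$. So it is a Poisson isomorphism.
\end{proof}

\begin{example}
The Main Theorem fails over $\F=\mathbb Q$. Take $\vl=(1,0,\dots,0)$,
$\si=\si_1=(1,1)$, and
\[
\G=\Z\tfrac{\si}{2}+\Z\es_1,\qquad\G'=\Z\tfrac{\si}{2}+2\Z\es_1 .
\]
The linear map $\tau_0$ that fixes $\si$ and doubles $\es_1$ has determinant
$2$. By (\ref{gen}), $x^\al\mapsto\frac12x^{\tau_0\al}$ is a Lie isomorphism
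$\cH(\vl,\G)\to\cH(\vl,\G')$.

Suppose there were a Poisson isomorphism. The argument for ``$\Rightarrow$''
above works over any $\F$. It would give a linear map $\tau$ with
$\tau(\G)=\G'$ and $\det\tau=b_1=\chi(\si/2)^2$. But $\G'$ has index $2$ in the
lattice $\G$, so $\det\tau=\pm2$, which is not a square in $\mathbb Q$.
\end{example}

\section*{References}
\begin{description}
\item[{[AG]}] C.~J.~Atkin and J.~Grabowski, Homomorphisms of the Lie algebras
associated with a symplectic manifold, Compositio Math. {\bf76} (1990),
315--349.

\item[{[BRT]}] P.~Bisht, S.~Rani and S.~Tantubay, Automorphism groups and
derivation algebras of Hamiltonian Lie algebras, arXiv:2603.11651.

\item[{[G]}] J.~Grabowski, Isomorphisms of Poisson and Jacobi brackets, in
{\it Poisson Geometry}, Banach Center Publ. {\bf51} (2000), 79--85.

\item[{[GP]}] J.~Grabowski and N.~Poncin, Automorphisms of quantum and
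classical Poisson algebras, Compositio Math. {\bf140} (2004), 511--527;
arXiv:math/0211175.

\item[{[OZ]}] J.~M.~Osborn and K.~Zhao, Generalized Poisson brackets and Lie
algebras of type $H$ in characteristic 0, Math.~Z. {\bf230} (1999), 107--143.

\item[{[SP]}] M.~E.~Shanks and L.~E.~Pursell, The Lie algebra of a smooth
manifold, Proc. Amer. Math. Soc. {\bf5} (1954), 468--472.

\item[{[Sk]}] S.~M.~Skryabin, Isomorphisms and derivations of modular Lie
algebras of Cartan type, Russian Math. Surveys {\bf42}:6 (1987), 245--246.

\item[{[S]}] Y.~Su, Poisson brackets and structure of nongraded Hamiltonian Lie
algebras related to locally-finite derivations, Canad. J.~Math. {\bf55} (2003),
856--896; arXiv:math/0304073.

\item[{[SX]}] Y.~Su and X.~Xu, Central simple Poisson algebras,
arXiv:math/0011086.

\item[{[X]}] X.~Xu, New generalized simple Lie algebras of Cartan type over a
field with characteristic 0, J.~Algebra {\bf224} (2000), 23--58.
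\end{description}
\end{document}
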